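\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newtheorem{observation}{Observation}
\newcommand{\F}{\mathcal{F}}
\newcommand{\tw}{\mathit{tw}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\sm}{\setminus}

\title{Ladders and Locks:\\ a Kernelization Dichotomy for Treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Let $\F$ be a minor-closed class of graphs, and suppose that a graph $G$ becomes a member of $\F$ when $k$ given vertices are deleted. We determine for which $\F$ the question ``is $\tw(G)\le t$?'' can be reduced, in polynomial time, to an instance of size polynomial in $k$. The answer depends on four explicit families of planar graphs of treewidth 3, which we call locked trees. If $\F$ omits a member of each family, there is a polynomial kernel. Otherwise there is none, unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$. In particular, distance to treewidth 2 and distance to any fixed pathwidth give polynomial kernels, while distance to treewidth 3 does not. The outerplanar case answers a question of Bodlaender, Jansen and Kratsch.
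\end{abstract}

\section{Introduction}

Before computing the treewidth of a graph, one usually tries to make the graph smaller. Simplicial vertices can be removed and long paths can be shortened. Chaplick, Kelk, Meuwese, Mihal\'ak and Stamoulis~\cite{snakes}, and independently Marchand et al.~\cite{marchand}, showed that ladders can be shortened to four squares. In~\cite{snakes} it is asked whether much more complex recursive structures of low pathwidth can be reduced as well, and whether they can be found efficiently. Behind this lies a broader question: \emph{which parts of a graph can be reduced away when computing its treewidth?}

Kernelization makes the question precise. For a graph class $\F$, an instance of \textsc{Treewidth}$/\F$ consists of a graph $G$, a set $X$ of $k$ vertices with $G-X\in\F$, and an integer $t\ge0$. We must decide whether $\tw(G)\le t$. A \emph{polynomial kernel} is a polynomial-time algorithm that outputs an equivalent instance of size polynomial in $k$.

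Bodlaender, Jansen and Kratsch~\cite{bjk} gave a kernel with $O(k^3)$ vertices when $\F$ consists of the edgeless graphs, later improved to $O(k^2)$ by Jansen~\cite{jansen}, and a kernel with $O(k^4)$ vertices when $\F$ consists of the forests. They ruled out a polynomial kernel for the class of complete graphs, and asked whether one exists for the outerplanar graphs. To our knowledge this has remained open, and no superpolynomial lower bound was known for any proper minor-closed class. Kernels based on protrusions~\cite{gajarsky} require the whole of $G$ to be sparse.

In this article we settle the question for every minor-closed class. A \emph{lock} is a square of a ladder to which we add either both chords or a vertex adjacent to all four corners. A \emph{locked tree} consists of locks glued together in the shape of a binary tree, either in series or in parallel. Assuming $\mathrm{NP}\not\subseteq\mathrm{coNP/poly}$, we prove that \emph{\textsc{Treewidth}$/\F$ has a polynomial kernel if and only if $\F$ does not contain arbitrarily high locked trees} (Theorem~\ref{thm:dichotomy}). Thus there is a polynomial kernel for the outerplanar graphs, for all graphs of treewidth 2, and for the graphs of any fixed pathwidth. There is none for the planar graphs of treewidth 3.

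The dividing line has a simple explanation. A separator of size two can be slid along an ordinary ladder by exchanging one vertex at a time, which needs one spare place in a bag. Passing a lock needs two spare places. We show that a large graph without a high locked tree has many components after a few deletions, or a long generalized ladder, or a branching structure whose separators are single vertices or can be slid. Each of these can be reduced, however $X$ is attached to it. A locked tree, in contrast, can store an exponentially large table, of which a tree decomposition with only one spare place can read only one entry.

The result has three further points of interest. First, complete classifications over minor-closed classes were known for \textsc{Vertex Cover}~\cite{bridge}, \textsc{Feedback Vertex Set}~\cite{dekker} and some other minor-hitting problems~\cite{bbs}. For treewidth the line lies elsewhere: for example, \textsc{Vertex Cover} has no polynomial kernel for distance to pathwidth~2. Second, our ladders have any fixed number of rails, need not be periodic, and may be adjacent to $X$ in an arbitrary way. We find and shorten them in polynomial time, which addresses the questions from~\cite{snakes} with a polynomial in place of a constant length. Third, we show along the way that treewidth can be computed in polynomial time for graphs that have bounded treewidth after deleting a given clique of any size.

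The kernel is proved in Section~\ref{sec:results} and the lower bound in Section~\ref{sec:tight}. We finish with consequences and open questions.

\section{Preliminaries}

Graphs are finite and simple. When we speak of a connected vertex set, or of its components, we refer to the induced subgraph. We write $N(A)$ for the set of vertices outside $A$ with a neighbour in $A$, and $N[A]=A\cup N(A)$.

A \emph{tree decomposition} $(T,\beta)$ assigns a bag $\beta(z)\subseteq V(G)$ to every node $z$ of a tree $T$. Every edge must lie in a bag, and the bags containing any given vertex must form a nonempty subtree. The width is the largest bag size minus one, and $\tw(G)$ is the least possible width. When we contract a connected set \emph{onto} one of its vertices $v$, we relabel its vertices as $v$ in all bags. No bag grows as a result.

Fix the target width $t$. Let $G\langle A\rangle$ be $G[N[A]]$ with $N(A)$ completed to a clique. We call $A$ \emph{good} if $\tw(G\langle A\rangle)\le t$, and \emph{loose} if $|N(A)|+\tw(G[A])\le t$. Let $G\circ Z$ be obtained by deleting $Z$ and completing $N(C)$ to a clique for each component $C$ of $Z$. We use the following standard facts.

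\begin{enumerate}
\item[(F1)] Loose sets are good. If $\tw(G\circ Z)\le t$ and all components of $Z$ are good, then $\tw(G)\le t$.
\item[(F2)] If $K$ is a clique, then $\tw(G)\le t$ if and only if $|K|\le t+1$ and all components of $G-K$ are good. A connected set $R$ is good if and only if $|N(R)|\le t$ and there is $w_R\in R$ such that all components of $R\sm\{w_R\}$ are good~\cite{acp}.
\item[(F3)] (Menger.) For $A\subseteq A'$, the minimum of $|N(B)|$ over $A\subseteq B\subseteq A'$ equals the maximum number of disjoint paths from $N(A)$ to $N(A')$ in $G[N[A']\sm A]$. If $A$ is connected, a connected minimizer can be found in polynomial time.
\item[(F4)] Call two vertices \emph{tied} if they are adjacent or joined by $t+1$ internally disjoint paths. Pairwise tied vertices lie in a common bag of every decomposition of width at most $t$ (see~\cite{bjk}).
\end{enumerate}

If $\tw(G)\le t$ and $K$ is a clique, repeated use of (F2) gives a \emph{strategy rooted at $K$}. This is a forest of good connected sets, called \emph{territories}. The roots are the components of $G-K$, and the children of $R$ are the components of $R\sm\{w_R\}$. The bags $K$ and $N(R)\cup\{w_R\}$ form a decomposition of width at most $t$.

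A \emph{lock} consists of a 4-cycle $uvv'u'$ together with either both chords (a \emph{crossed lock}) or a fifth vertex adjacent to all four (a \emph{hub lock}). The edge $uv$ is its \emph{inner rung} and $u'v'$ is its \emph{outer rung}.

\begin{definition}
Take one lock for each node of a complete binary tree of height $g$. At each non-leaf node, join its inner rung to the outer rungs of its two children in one of two ways:
\begin{itemize}
\item \emph{in parallel}, by identifying the three edges; or
\item \emph{in series}, by identifying their ends in pairs so that they form a triangle.
\end{itemize}
The result is a \emph{mixed locked tree} of height $g$. It is a \emph{locked tree} if all locks are of one kind and all joins are of one kind.
\end{definition}

A lock has an automorphism reversing both rungs. Hence the orientation of the gluing does not matter in a locked tree, and there are four locked trees of each positive height. They are planar and have treewidth 3, because they are glued along edges from planar graphs of treewidth at most 3.

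A minor-closed class is \emph{tame} if, for some $g$, it contains no locked tree of height $g$. A tame class omits a planar graph, so it has bounded treewidth~\cite{rs}. A minor-closed class that is not tame contains all locked trees of one of the four types.

We need two tools. The first is a version of the uncrossing argument of Bellenbaum and Diestel~\cite{bd} and of the pulling lemma of Korhonen and Lokshtanov~\cite{kl}.

\begin{lemma}\label{lem:pull}
Let $Z\subseteq D\subseteq V(G)$. Suppose that $\tw(G\circ Z)\le t$ and that each component of $Z$ has at most $r$ neighbours. In polynomial time we can find $Z'\subseteq D$ with the same two properties such that each component $C$ of $Z'$ satisfies $|N(C)|\le|N(B)|$ whenever $C\subseteq B\subseteq D$. If $D$ is connected, $Z\ne D$ and $r\le|N(D)|$, then $Z'\ne D$.
\end{lemma}

\begin{proof}
Suppose a component $C$ of $Z$ violates the inequality. Choose a connected $B$ with $C\subseteq B\subseteq D$ minimizing $|N(B)|$, and put $Z_1=(Z\sm N[B])\cup B$. Inside $N[B]$, the set $Z$ misses all of $N(C)$ and $Z_1$ misses only $N(B)$. Hence $|Z_1|>|Z|$. Under the final hypothesis $B\neq D$, so $N(B)$ meets $D$ and $Z_1\ne D$. We show that $Z_1$ has the two properties; the lemma then follows by iteration.

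Take a decomposition of $G\circ Z$ of width at most $t$. For each component $C_1\neq C$ of $Z$, attach a bag $N(C_1)$, and to it a leaf bag $N[C_1]$. This decomposes $G\circ C$. By (F3) there are $|N(B)|$ disjoint paths from $N(B)$ to $N(C)$ in $N[B]\sm C$. Contract them onto $N(B)$ and delete the rest of $B$. We obtain a decomposition of $G\circ B$.

Any of these paths that meets $C_1$ also meets $N(C_1)$. So the leaf bag now consists of $C_1\sm N[B]$, which occurs nowhere else, and of vertices of the adjacent bag. That bag has at most $r$ vertices and contains the neighbourhood of every component of $C_1\sm N[B]$. Removing the added leaf bags leaves a decomposition of $G\circ Z_1$ of width at most $t$. \qed
\end{proof}

If $D$ is loose then so are all components of $Z'$, and (F1) gives the following.

\begin{observation}\label{obs:free}
If $D$ is loose, $Z\subseteq D$ and $\tw(G\circ Z)\le t$, then $\tw(G)\le t$.
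\end{observation}

The second tool is algorithmic. It is in the spirit of Tamaki's use of commitments for directed pathwidth~\cite{tamaki}. Note that $t$ is part of the input.

\begin{lemma}\label{lem:decide}
For fixed $\eta$ we can decide in polynomial time whether a connected set $R$ with $\tw(G[R])\le\eta$ is good. Hence we can decide whether $\tw(G)\le t$ if we are given a clique $K$ with $\tw(G-K)\le\eta$.
\end{lemma}

\begin{proof}
A \emph{remainder} of $R$ is a set $Z\subsetneq R$ with $\tw(G\langle R\rangle\circ Z)\le t$. Suppose its components have at most $|N(R)|$ neighbours each. We \emph{normalize} $Z$ by applying Lemma~\ref{lem:pull} in $G\langle R\rangle$ with $D=R$. Afterwards, by (F3), $G\langle C\rangle$ is a minor of $G\langle R\rangle$ for every component $C$. So $R$ is good if and only if all components of the normalized remainder are good.

We define a procedure $\mathcal A_r$ for connected sets $R$ with $|N(R)|=r$. It either correctly rejects $R$ as not good, or returns a remainder whose components have fewer than $r$ neighbours. If $r>t$, it rejects. Otherwise it proceeds as follows.
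\begin{enumerate}
\item For each $w\in R$, run $\mathcal A_{r+1}$ on the components of $R\sm\{w\}$ that have $r+1$ neighbours. If every $w$ leads to a rejection, reject. This is correct by (F2).
\item Take a $w$ without a rejection. In $R\sm\{w\}$, replace those components by their remainders. Gluing along the bag $N(R)\cup\{w\}$ shows that the result is a remainder of $R$. Its components have at most $r$ neighbours. Normalize it.
\item Run $\mathcal A_r$ on the components that have exactly $r$ neighbours. If one is rejected, reject. Otherwise replace them by their remainders and return the result.
\end{enumerate}
Step 3 recurses on disjoint subsets that do not cover $R$. It therefore causes at most $|R|$ executions of $\mathcal A_r$ in total, each calling $\mathcal A_{r+1}$ at most $|R|^2$ times. The running time is $|V(G)|^{O(t-r+2)}$.

Now, if $|N(R)|\le t-\eta$ then $R$ is loose. Otherwise we run $\mathcal A_{|N(R)|}$ in time $|V(G)|^{O(\eta+1)}$. Unless it rejects, we normalize its remainder and recurse on the components. The last statement of the lemma follows from (F2). \qed
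\end{proof}

\section{Results}\label{sec:results}

Fix a tame class $\F$ and a bound $\eta\ge1$ on its treewidth. Constants may depend on $\F$. Let $(G,X,t)$ be an instance, with $k=|X|$ and $H=G-X$. We assume $t<k+\eta$, since otherwise the answer is yes.

A \emph{reduction} is a polynomial-time step that either decides the instance or returns an equivalent instance $(G',X,t)$ in which $G'-X$ is a minor of $H$ with fewer vertices. We shall find a reduction whenever $H$ is larger than a suitable polynomial in $k$.

The first observation is the idea behind the near-protrusions of~\cite{flms}.

\begin{observation}\label{obs:tie}
Given $P\subseteq V(H)$, we can compute a set $Y$ of at most $t(k+|P|)^2$ vertices with the following property. For every connected $D\subseteq V(H)\sm(P\cup Y)$, the vertices of $N_G(D)\cap(X\cup P)$ are pairwise tied.
\end{observation}

\begin{proof}
For each pair in $X\cup P$ that is not tied, put into $Y$ a set of at most $t$ other vertices separating the pair. \qed
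\end{proof}

\begin{observation}\label{obs:interval}
Let $f$ be an integer function on the intervals of a sequence of length at least $m^h$. Suppose $f$ is monotone under inclusion and takes at most $h$ values. Then some interval $I$ can be cut into $m$ intervals that all have value $f(I)$.
\end{observation}

\begin{proof}
Cut an interval of length $m^h$ into $m$ equal parts. If some part has a smaller value than the whole, repeat inside that part. \qed
\end{proof}

\subsection{Ladders with many rails}

For $s\ge1$, an \emph{$s$-ladder of length $m$} in a graph $J$ consists of connected vertex sets $L_1,\dots,L_m$, the \emph{cells}, and disjoint $s$-element sets $S_0,\dots,S_m$, the \emph{rungs}, such that:
\begin{enumerate}
\item $L_i\cap L_{i+1}=S_i$, and non-consecutive cells are disjoint;
\item $J[L_i]$ contains $s$ disjoint paths from $S_{i-1}$ to $S_i$;
\item every edge of $J$ with an end in the \emph{interior} $\bigcup_iL_i\sm(S_0\cup S_m)$ lies within a cell.
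\end{enumerate}
The paths in condition 2 concatenate to $s$ \emph{rails}. Restricting to an interval of cells, or merging consecutive cells, gives another $s$-ladder. To \emph{collapse} an interval of cells, we contract the part of each rail inside it to one vertex and delete its other vertices.

We first treat ladders that see the same outside vertices everywhere. This restriction is removed afterwards.

\begin{lemma}\label{lem:full}
For fixed $s$ there is $m=O((t+1)^2)$ with the following property. Suppose we are given $K\subseteq V(G)$ and an $s$-ladder of length $m$ in $G-K$ whose vertices induce a graph of treewidth at most $\eta$. Suppose that every vertex of $K$ has a neighbour in every cell. Then in polynomial time we can find an interval of cells whose collapse does not change whether $\tw(G)\le t$.
\end{lemma}

\begin{proof}
Let $L$ be a union of consecutive cells, with end rungs $S$ and $S'$. Call $L$ \emph{closable} if $G[L\cup K]$ has treewidth at most $t$ after $K\cup S\cup S'$ is made a clique. The \emph{capacity} of $L$ is the largest $q\geq0$ such that $G[L\cup K]$ has treewidth at most $t$ after we add a set $Q$ of $q$ new vertices and make $K\cup Q\cup S$ and $K\cup Q\cup S'$ cliques. If there is no such $q$, the capacity is $-1$.

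Both notions can be computed by Lemma~\ref{lem:decide}. Every $0\le q\le t-|K|-\eta-2s$ is feasible and no $q>t+1-|K|-s$ is. So at most $\eta+s+2$ capacities occur.

Put $\rho=6t+9$, $m_0=2\rho(\eta+s+2)+1$ and $m=m_0^2$. Cut the ladder into $m_0$ groups of $m_0$ cells. If some group is closable, restrict to it. Otherwise merge each group into one cell. We now have $m_0$ cells, and \emph{if any cell is closable then the whole ladder is}.

Start at the middle cell. As long as there is a cell of smaller capacity within distance $\rho$, move to it. We end at a cell $L_j$, of capacity $q$ say, such that $L_{j-\rho},\dots,L_{j+\rho}$ exist and have capacity at least $q$. Collapse $L_{j+1}$ and call the resulting minor $G'$. The other cells form a ladder in $G'-K$.

Let $(T,\beta)$ be a decomposition of $G'$ of width at most $t$. We must show that $\tw(G)\le t$. Subdivide every edge of $T$, giving the new node the intersection of the two adjacent bags. For a cell $L$, the nodes whose bags meet $L$ form a subtree $T_L$. A node $z$ \emph{splits} $L$ from $L'$ if $T_L$ and $T_{L'}$ lie in different components of $T-z$. In that case $\beta(z)$ contains $K$ and meets every rail between the two cells. Because of the subdivision, any two cells with disjoint subtrees are split by some node.

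\smallskip\noindent
\textbf{Case 1. Some node $z$ splits $L_b$ from both $L_a$ and $L_c$, where $a<b<c$.}
Then $\beta(z)$ meets every rail on both sides of $L_b$. Contracting the rails outside $L_b$ onto its two rungs shows that $L_b$ is closable. Hence the whole ladder is closable in $G$.

Now return to $(T,\beta)$. Cut each rail inside $L_b$, contract its halves onto its two ends, and delete the rest of the interior. This decomposes $G$ minus the interior of the ladder, and the bag at $z$ contains $K$ and both end rungs. Attach there the decomposition given by closability. Thus $\tw(G)\le t$.

\smallskip\noindent
\textbf{Case 2. There is no such node.}
Among any $2t+3$ consecutive cells, $t+2$ are pairwise disjoint. No bag meets all of these, so by the Helly property two of them are split. Let $z$ split two of the $2t+3$ cells immediately left of $L_j$. Let $z'$ split two of the $2t+3$ cells of $G'$ immediately right of $L_j$.

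Each vertex lies in at most two cells. So among the next $4t+5$ cells on either side we find cells $L_\ell$ (left) and $L_r$ (right) that avoid $\beta(z)\cup\beta(z')$. We have $j-\rho\le\ell$ and $r\le j+\rho$.

Suppose $z$ splits $L_a$ from $L_b$, where $\ell<a<b<r$. As Case 1 fails, it splits neither $L_\ell$ from $L_a$ nor $L_b$ from $L_r$. Hence it splits $L_\ell$ from $L_r$. The same holds for $z'$, and therefore for every node $y$ on the path from $z$ to $z'$.

Let $W$ be the union of the cells of $G'$ strictly between $L_\ell$ and $L_r$, with end rungs $S$ and $S'$. Put $Q_y=\beta(y)\sm(W\cup K)$. We claim that $|Q_y|\le q$ for some $y$ on this path. Suppose not. Contract the rails in $W$ on either side of $L_j$ onto the rungs of $L_j$, and delete everything else outside $L_j\cup K$. The bags at $z$ and $z'$ now contain $K\cup S_{j-1}$ and $K\cup S_j$ respectively. Every bag on the path has room for $q+1$ more vertices. This contradicts the definition of $q$.

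Fix such a $y$ and write $Q=Q_y$. Cut $T$ at $y$ into two subtrees that share only $y$, one containing $T_{L_\ell}$ and the other $T_{L_r}$. In the first, follow each rail from $S$ to its first vertex in $\beta(y)$. Contract these paths onto $S$ and delete the rest of $W$. The bag at $y$ becomes $K\cup Q\cup S$. Do the same from $S'$ in the second subtree, where the bag at $y$ becomes $K\cup Q\cup S'$.

Every cell of $G$ between $S$ and $S'$, including $L_{j+1}$, has capacity at least $|Q|$. Join the two subtrees by stringing together the decompositions that witness this, using our set $Q$ as the new vertices in each. The result is a decomposition of $G$ of width at most $t$. \qed
\end{proof}

In the next two proofs we pass to subsequences a bounded number of times. Each time, a length $\ell$ drops to no less than $\ell^{\varepsilon}/(k+2)^{O(1)}$ for a constant $\varepsilon>0$. So the final length exceeds any required polynomial if the initial length is a large enough polynomial.

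\begin{lemma}\label{lem:ladder}
There is a constant $c$ with the following property. Let $P\subseteq V(H)$ with $|P|\le2\eta$, and let $s\le2\eta$. Given an $s$-ladder of length $(k+2)^c$ in $H-P$ such that every vertex of $P$ has a neighbour in every cell, we can perform a reduction.
\end{lemma}

\begin{proof}
Restrict to a long interval of cells that avoids the set $Y$ of Observation~\ref{obs:tie}. For an interval $I$, let $K(I)$ be the set of vertices of $X\cup P$ with a neighbour in its cells. These vertices are pairwise tied. If there are more than $t+1$ of them we answer no.

Otherwise $f(I)=\max(|K(I)|,\,t-\eta-2s)$ takes at most $\eta+2s+2$ values. Apply Observation~\ref{obs:interval} and merge each part into a cell. We obtain a long ladder; let $K$ be its set of neighbours in $X\cup P$. If $|K|>t-\eta-2s$, every vertex of $K$ has a neighbour in every cell, and Lemma~\ref{lem:full} applies.

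So assume $|K|\le t-\eta-2s$. Mark the two end cells. For every $x\in K$, mark the first $2t+1$ and the last $2t+1$ cells containing a neighbour of $x$. Take an interval $I$ of unmarked cells that is long enough for Lemma~\ref{lem:full}. Obtain $G^+$ by adding all edges between $K(I)\cap X$ and the cells of $I$. Then $G^+-X=H$, and Lemma~\ref{lem:full} applies to $I$ in $G^+-K(I)$. It remains to show that $\tw(G)\le t$ implies $\tw(G^+)\le t$.

For this purpose (F4) lets us assume that $K$ is a clique. Take a strategy for $G$ rooted at $K$. Let $D$ be the interior of the long ladder; it is loose in $G^+$.

Consider a territory $R\not\subseteq D$ that meets a cell of $I$. It meets all cells on one side of $I$. Each $x\in K(I)$ has neighbours in $2t+1$ of those cells, and at most $2t$ cells meet $N(R)$. So one of them lies inside $R$, and $x\in N(R)$. Hence no territory $R\not\subseteq D$ gains a neighbour in $G^+$.

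Let $Z$ be the union of the territories contained in $D$. The bags of the other territories, together with $K$, decompose $G^+\circ Z$. Now apply Observation~\ref{obs:free}. \qed
\end{proof}

A \emph{chain} is a sequence $A_1\subsetneq A_2\subsetneq\cdots$ of connected subsets of $V(H)$ with $|N_H(A_i)|\le2\eta$. We use the sunflower lemma~\cite{er}: among more than $w!\,(m-1)^w$ distinct sets of size $w$, there are $m$ whose pairwise intersections all equal one set, the \emph{core}.

\begin{lemma}\label{lem:chain}
There is a constant $c$ such that, given a chain of length $(k+2)^c$, we can perform a reduction.
\end{lemma}

\begin{proof}
By connectivity the sets $N_H(A_i)$ are distinct. Pass to a subchain on which they form a sunflower, with core $P$, and write $S_i=N_H(A_i)\sm P$. Then $S_i\subseteq A_{i+1}$, and $|S_i|\le s$ for some $s\le2\eta$. Put $L_i=(A_i\cup S_i)\sm A_{i-1}$.

If the chain has length $\ell$, cut it into about $\sqrt\ell$ groups of about $\sqrt\ell$ sets. Suppose that within some group each $L_i$ contains $s$ disjoint paths from $S_{i-1}$ to $S_i$. Then we keep that group. Otherwise (F3), applied in $H-P$, gives in every group a connected set between two consecutive members with fewer than $s$ neighbours outside $P$. These sets form a chain of the same kind with $s-1$ in place of $s$, and we repeat. We never reach $s=0$, because $A_{i+1}$ is connected and avoids $P$.

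The sets $L_i$ now satisfy the three ladder conditions in $H-P$, but they may be disconnected. For an interval, consider the graph induced by its sets $L_i$. Record which pairs of rails lie in a common component, and which vertices of $P$ have a neighbour in the component of each rail. This record has bounded size and grows with the interval. By Observation~\ref{obs:interval}, after restricting and merging, all $L_i$ have the same record.

The components containing the first rail then form a ladder in $H-P'$, where $P'$ is their common set of neighbours in $P$. Apply Lemma~\ref{lem:ladder}. \qed
\end{proof}

\subsection{Nests}

A large graph without a long chain has to branch. Given $P\subseteq V(H)$ with $|P|\le\eta$ and $A\subseteq V(H)\sm P$, write $\partial A=N_H(A)\sm P$ and $\ov A=A\cup\partial A$.

An \emph{$(s,h,M)$-nest} is a complete $M$-ary tree of height $h$ such that:
\begin{itemize}
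\item each node is a connected set $D\subseteq V(H)\sm P$ with $P\subseteq N_H(D)$ and $|\partial D|\le s$;
\item for the children $D'$ of a node $D$, the sets $\ov{D'}$ are disjoint subsets of $D$.
\end{itemize}
The \emph{region} of the edge from $D$ to its child $D'$ is $H[\ov D\sm D']$. The edge is \emph{linked} if its region contains $s$ disjoint paths, again called rails, from $\partial D'$ to $\partial D$. The nest is \emph{tidy} if every edge is linked and has $\partial D$ within one component of its region.

\begin{lemma}\label{lem:nest}
For every $h\ge1$ there is a constant $c$ with the following property. If $M\ge k+2$ and $|V(H)|\ge M^c$, then in polynomial time we can either perform a reduction or find $P$ and a tidy $(s,h,M)$-nest with $1\le s\le\eta$.
\end{lemma}

\begin{proof}
Let $L$ be a sufficiently large polynomial in $k$. Compute a strategy of width $\eta$ for $H$, rooted at the empty set.

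\smallskip\noindent
\textbf{Step 1. Branching.}
Suppose there are more than $L$ roots, or a territory has more than $L$ children. Then $H-P_0$ has more than $L$ components for some set $P_0$ of at most $\eta+1$ vertices. For each pair in $X\cup P_0$, mark $t+1$ components adjacent to both vertices, or all of them if there are fewer. Some component $C$ is unmarked, and the vertices of $N_G(C)$ are pairwise tied in $G-C$. Thus $\tw(G)\le t$ if and only if $C$ is good and $\tw(G-C)\le t$. With Lemma~\ref{lem:decide} this is a reduction.

If there are $L$ nested territories, Lemma~\ref{lem:chain} applies. So assume that neither situation occurs.

Let $R$ be a territory of size at least $b$. The territories of size at least $b$ inside $R$ form a tree, with $\lambda$ leaves say, and at most $\lambda L$ nodes. Each node accounts for one vertex and at most $L$ children of size less than $b$. Hence $|R|\le\lambda L^2b$. Applying this repeatedly, we obtain a complete tree of nested territories with disjoint siblings. If $c$ is large, it has any prescribed constant height and any prescribed arity $M^{O(1)}$.

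\smallskip\noindent
\textbf{Step 2. Disjoint boundaries.}
Order each set $N_H(D)$. Colour each leaf by the pattern of equalities among the ordered neighbourhoods on its path to the root. There are boundedly many colours. By the pigeonhole principle, applied from the leaves upwards, we can keep a single colour at the cost of a constant factor in the arity.

The sunflower lemma gives many levels at which the neighbourhoods form a sunflower along one root-to-leaf path, and therefore along all. Fix a node at the first of these levels. The core $P$ is the same for all paths through it. If $D'\subsetneq D$ lie on chosen levels in its subtree, then $\ov{D'}\subseteq D$. Keep every second chosen level, taking one descendant of each node on the skipped level. This gives a nest with $s=\eta-|P|$.

\smallskip\noindent
\textbf{Step 3. Rails.}
If some node has $h$ full levels of linked edges below it, keep those levels. Otherwise find an unlinked edge $(D,D')$ within $h$ levels of the root. By (F3) there is a connected $D''$ with $D'\subseteq D''\subseteq D$ and $|\partial D''|<s$. Make $D''$ the root of a new nest, and repeat below each child of $D'$ to find its children, and so on.

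The new nest has parameter $s-1$ and the same arity. Its height is smaller by a factor of about $h+1$. A nest of positive height cannot have $s=0$. So after at most $\eta$ rounds we have a nest of height $h$ with all edges linked.

\smallskip\noindent
\textbf{Step 4. Connected regions.}
Suppose that $L+1$ children of a node $D$ each separate the same two vertices $a,b\in\partial D$ in $H[\ov D]$. Number them $D_0,\dots,D_L$ in the order in which an $a$--$b$ path first meets them. They are disjoint and connected. So each has the earlier ones on the side of $a$ and the later ones on the side of $b$.

For $i\ge1$, let $A_i$ be the component of $D\sm\ov{D_i}$ containing $D_0$. Then $A_i\cup D_i\subseteq A_{i+1}$ and $N_H(A_i)\subseteq N_H(D)\cup\partial D_i$. This is a chain, and Lemma~\ref{lem:chain} applies. Otherwise at most $\eta^2L$ children of each node violate tidiness, and we discard them. \qed
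\end{proof}

\begin{observation}\label{obs:block}
Let $D_1,D_2$ be children of $D$ in a tidy nest with $s\ge2$. Obtain $J$ from $H[\ov D]$ by contracting each $D_i$ to a vertex $d_i$ and adding a vertex $d_0$ adjacent to $\partial D$. Then $d_0,d_1,d_2$ lie in one block of $J$.
\end{observation}

\begin{proof}
Consider the rails from $\partial D_1$ to $\partial D$. A rail that meets $D_2$ uses two of the $s$ vertices of $\partial D_2$, so some rail avoids $D_2$. Any other single vertex is also avoided by some rail. Thus $d_0$ and $d_1$ share a block, and likewise $d_0$ and $d_2$. The two blocks coincide, because $D$ is connected and so $d_0$ does not separate $d_1$ from $d_2$. \qed
\end{proof}

When $s=2$, a child $D'$ \emph{slides} to its parent $D$ if there are sets
\[
D'=E_0\subseteq E_1\subseteq\dots\subseteq E_r=D
\quad\text{with}\quad |\partial E_j|=2 \text{ and } \partial E_j\cap\partial E_{j+1}\ne\emptyset .
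\]
A vertex of a minor is \emph{rooted} at $v$ if its branch set contains $v$.

\begin{lemma}\label{lem:stuck}
Let $D'$ be a child of $D$ in a tidy nest with $s=2$. In polynomial time we can either slide $D'$ to $D$, or conclude that their region has the following minor: a lock without its two rung edges, with the rungs rooted at $\partial D'$ and $\partial D$.
\end{lemma}

\begin{proof}
We slide greedily. Suppose we have reached $E$ with $\partial E=\{u,v\}$, and let $\partial D=\{b_1,b_2\}$. If the two pairs meet, the next set is $D$. Otherwise put $J=H[\ov D\sm E]$.

Suppose a vertex $z\notin\{u,v\}$ meets all paths from $v$ to $\partial D$ in $J-u$. Then we add to $E$ the component of $J-\{u,z\}$ containing $v$. Because of the two rails, the new boundary is exactly $\{u,z\}$. We do the same with $u$ and $v$ exchanged.

If neither move is possible, then by Menger's theorem each of $u,v$ has two paths to $b_1$ and $b_2$ that share only their start and avoid the other of $u,v$. The rails join $\partial D'$ to $\{u,v\}$ through $E$. So it suffices to find the minor in $J$.

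Let $B$ be the block of $J-\{u,v\}+b_1b_2$ containing $b_1b_2$. Contract the rest of its component onto $B$. Each of $u,v$ now has two distinct neighbours in $B$. Take an $st$-numbering of $B$~\cite{lec}: an order from $b_1$ to $b_2$ in which every other vertex has an earlier and a later neighbour. Proper prefixes and suffixes are connected without the edge $b_1b_2$.

Suppose the order can be cut so that both $u$ and $v$ have neighbours in both parts. Contracting the parts gives the crossed lock.

Otherwise, by symmetry, no neighbour of $u$ comes after a neighbour of $v$. Contract onto $b_1$ the prefix ending at the first neighbour of $u$. Contract onto $b_2$ the suffix starting at the last neighbour of $v$. The middle part contains a neighbour of $u$ and a neighbour of $v$, and each of its components is adjacent to both $b_1$ and $b_2$. If the two neighbours lie in one component, it is the hub of a hub lock. If not, contract the component of the first onto $b_2$ and that of the second onto $b_1$. This gives the crossed lock. \qed
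\end{proof}

We now use tameness. Binary trees of linked separations were used in a similar way by Dang and Thomas~\cite{dt} to find minors in 2-connected graphs of large pathwidth.

\begin{lemma}\label{lem:tame}
For every $h$ there is $h'\geq h$ such that every tidy $(s,h',M)$-nest with $s\le\eta$ and $M\ge2$ has $s\le2$. If $s=2$, we can find in polynomial time a node with $h$ full levels below it in which every child slides to its parent.
\end{lemma}

\begin{proof}
Call a node $D$ \emph{$c$-locked} if it has a proper descendant $D'$ within $c$ levels with the following property. For any pair in $\partial D$ and any pair in $\partial D'$, there is a lock minor with its outer and inner rungs rooted at these pairs, which otherwise uses only vertices of $D\sm\ov{D'}$. We first show that, if the conclusion fails, there is a constant $c$ such that all nodes of height at least $c$ are $c$-locked.

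\smallskip\noindent
\textbf{Case 1. $s=2$.}
Run Lemma~\ref{lem:stuck} on every edge, and suppose this does not reveal the desired node. Then, within $h$ levels below a child of $D$, some region contains a lock without its rung edges. By tidiness, the regions just above and just below it each contain a path between their two rails. These paths supply the rung edges. Contracting rails shows that $D$ is $(h+2)$-locked.

\smallskip\noindent
\textbf{Case 2. $s\ge3$.}
Follow a long path down from $D$ and concatenate the rails. In each region, call two rails adjacent if the region has a path between them with no inner vertex on a rail. By tidiness this defines a connected graph on the $s$ rails. Non-consecutive regions are disjoint. So we can choose any constant number of disjoint regions, excluding the first and last, that define the same graph $\Sigma$. Let $i_1i_2i_3$ be a path in $\Sigma$.

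Two tokens on a connected graph can be moved from any unordered pair of vertices to any other, one edge at a time and without colliding. Using one chosen region per move, route two disjoint paths from the given pair in $\partial D$ to rails $i_1$ and $i_3$. The next eight chosen regions give a $3\times4$ grid minor on rails $i_1,i_2,i_3$. Then route from rails $i_1$ and $i_3$ to the given pair in $\partial D'$.

The first and last columns of the grid give the two rungs. The middle vertices of the other two columns together give a hub. So $D$ is $c$-locked for a constant $c$.

\smallskip
In both cases we now prove the following by induction on $g$. If $D$ is high enough, then for any pair $u,v\in\partial D$, the graph $H[D\cup\{u,v\}]$ has a mixed locked tree of height $g$ as a minor, with its top outer rung rooted at $u,v$. For $g=0$ this holds because $D$ is $c$-locked.

For the step, take $D'$ as above and two children $D_1,D_2$ of $D'$. In the block from Observation~\ref{obs:block}, take a cycle through $d_0$ and $d_1$. If it misses $d_2$, add two paths from $d_2$ to the cycle that share only $d_2$. If they end on a common $d_0$--$d_1$ arc, reroute the cycle through $d_2$. We obtain either a cycle through all three vertices, or three internally disjoint paths with common ends, each having one $d_i$ in its interior.

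In this subgraph each $d_i$ has two neighbours. Replace $d_0$ by the lock, and $d_1,d_2$ by the minors given by induction, rooted at those neighbours. Contracting the rest of the subgraph joins the three in series in the first situation and in parallel in the second. This completes the induction.

Finally, colour each non-leaf node of a high mixed locked tree by its kind of lock and its kind of join. A sufficiently high 4-coloured binary tree contains a subdivision of a binary tree of height $g$ whose original nodes all have one colour. Delete the unused branches, and contract two disjoint paths through every skipped lock and join. This gives a locked tree of height $g$ as a minor of $H$. For large $g$ it contradicts tameness. \qed
\end{proof}

\subsection{Reducing a nest}

The next lemma explains why sliding helps. For $A\subseteq V(H)\sm P$ write $K(A)=N_G(A)\cap(X\cup P)$, so that $N_G(A)=K(A)\cup\partial A$.

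\begin{lemma}\label{lem:slide}
Let $D$ be a node of a tidy nest with $s=2$ whose children slide to it. Suppose that $D$ is loose in $G$ and that $K(D)$ is a clique. Let $E$ be a subset of a child $D_0$ such that $\partial E=\{a,b\}$ and $H[\ov E]$ is 2-connected. Suppose every vertex of $K(E)$ has neighbours in $t+1$ children other than $D_0$. If $\tw(G)\le t$, then $\tw(G\circ E)\le t$.
\end{lemma}

\begin{proof}
Take a strategy rooted at $K(D)$, and its decomposition. Suppose some bag contains $K(E)$ and two vertices of $\ov E$. Link these two vertices to $\{a,b\}$ by disjoint paths in $\ov E$. Contract the paths and delete the rest of $E$. The bag now contains $N(E)$, and we are done. So assume that there is no such bag.

Start at the root territory containing $\ov E$. As long as the current territory is adjacent to all of $K(E)$, its bag contains at most one vertex of $\ov E$. The rest of $\ov E$ is connected and lies in one child territory, to which we move. Eventually we pass from a bag $B\supseteq K(E)$ to a territory $R$ that is not adjacent to some $x\in K(E)$. Then $E\not\subseteq R$. Hence $B\cap\ov E=\{z\}$ with $z\in E$, and $\ov E\sm\{z\}\subseteq R$. Put $Q=B\sm\{z\}$, so that $|Q|\le t$.

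Let $G_1$ be $G-z$ with all edges between $K(E)$ and $\{a,b\}$ added. Since $\ov E\sm\{z\}$ contains an $a$--$b$ path, $G\circ E$ is a minor of $G_1$. The set $D\sm\{z\}$ is loose in $G_1$. By Observation~\ref{obs:free} it suffices to find $Z\subseteq D\sm\{z\}$ with $\tw(G_1\circ Z)\le t$.

Discard the bags of $R$ and its descendants, and delete $z$ from the others. We decompose $R$ afresh below the bag $Q$.

Among the $t+1$ other children adjacent to $x$, some child $D'$ avoids $N(R)$. It is not contained in $R$, because $x\notin N(R)$. So $\ov{D'}\cap R=\emptyset$. Let $D'=E_0\subseteq\dots\subseteq E_r=D$ be its sliding sequence.

We may choose the two rails from $\partial D'$ to $\partial D$ so that they avoid $z$. Indeed, a rail through $z$ crosses $\ov E$ from $a$ to $b$, and it can be rerouted inside $\ov E\sm\{z\}$. Each rail contains exactly one vertex of $\partial E_j$, and all its earlier vertices lie in $E_j$. If that vertex is in $R$, then an earlier one is in $N(R)\sm\{z\}\subseteq Q$. Therefore
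\begin{equation}\label{eq:slide}
|R\cap\partial E_j|\le|Q\cap E_j|.
\end{equation}

The sets $\ov{E_{j+1}}\sm E_j$ form a path decomposition of the region. Attach to $Q$ the path of bags
\[
B_j=(Q\sm E_j)\cup\bigl(R\cap(\ov{E_{j+1}}\sm E_j)\bigr),\qquad j=0,\dots,r-1 .
\]
These bags cover every edge of $G_1$ from $R\cap\ov D$ to $Q\cup(R\cap\ov D)$. In particular they cover the added edges, because each of them contains $K(E)$.

The set $Z_j=R\cap(E_{j+1}\sm\ov{E_j})$ occurs only in $B_j$, and
\[
B_j\sm Z_j=(Q\sm E_j)\cup\bigl(R\cap(\partial E_j\cup\partial E_{j+1})\bigr).
\]
Since $\partial E_{j+1}$ has at most one vertex outside $\partial E_j$, inequality~\eqref{eq:slide} gives $|B_j\sm Z_j|\le|Q|+1\le t+1$. Put $Z=\bigcup_jZ_j$ and delete it from the bags.

It remains to place $R'=R\sm\ov D$. Its neighbours lie in $(N(R)\sm D)\cup(R\cap\partial D)$, which is contained in the last bag. For each vertex of $R\cap\partial D$, contract onto it the final part of its rail, starting from the last vertex outside $R$. That last vertex lies in $N(R)\cap D$. This shows that $G\langle R'\rangle$ is a minor of $G\langle R\rangle$, so $R'$ is good. Attaching its decomposition to the last bag completes a decomposition of $G_1\circ Z$ of width at most $t$. \qed
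\end{proof}

\begin{lemma}\label{lem:reduce}
Let $h=2\eta+10$ and let $M$ be a sufficiently large polynomial in $k$. Suppose we are given a tidy $(s,h,M)$-nest in which either $s=1$, or $s=2$ and every child slides to its parent. Then we can perform a reduction.
\end{lemma}

\begin{proof}
Choose a child $D^*$ of the root that avoids the set $Y$ of Observation~\ref{obs:tie}. We work inside $D^*$. If $|K(D^*)|>t+1$ we answer no. Otherwise we complete $K(D^*)$ to a clique in $G$, which is safe by (F4). At the end we delete the edges added inside $P$ again. This is safe too, because the other children of the root keep the vertices of $P$ tied.

We shall use the following contraction.
\begin{itemize}
\item[$(*)$] If $D$ has children $D_1,D_2$, then $\ov D$ can be contracted onto $\partial D$ so that $\partial D$ becomes a clique, each of whose vertices is adjacent to all of $K(D_1)\cap K(D_2)$, and in particular to all of $P$.
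\end{itemize}
For $s=1$ this is clear. For $s=2$, Observation~\ref{obs:block} gives paths from $d_0$ to $d_1$ and to $d_2$ that share only $d_0$. These give two disjoint connected sets, each containing one vertex of $\partial D$ and one $D_i$. Extend them to a partition of $\ov D$ into two connected sets, and contract.

\smallskip\noindent
\textbf{Case 1. Every node $D\subseteq D^*$ of height at least 3 has $|K(D)|>t-\eta-s$.}
Start at $D^*$. As long as a child or grandchild has a smaller set $K(\cdot)$, move to it. After at most $\eta+2$ moves we reach a node $D$ all of whose children and grandchildren have the same set as $D$. Let $D_1,D_2$ be two of its children. By $(*)$, $G\circ D_1$ is a minor of $G$.

There are $s$ disjoint paths from $\partial D_1$ to $\partial D_2$ in $H-(P\cup D_1\cup D_2)$. For $s=1$ this is clear. For $s=2$, take a cycle through $d_1$ and $d_2$ from Observation~\ref{obs:block}. If it uses $d_0$, replace $d_0$ by a path in the region above $D$.

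Applying $(*)$ to $D_2$ and contracting these paths shows that $G\langle D_1\rangle$ is also a minor of $G$. So $N(D_1)$ is a safe separator in the sense of~\cite{bk}: we have $\tw(G)\le t$ if and only if $D_1$ is good and $\tw(G\circ D_1)\le t$. Test $D_1$ by Lemma~\ref{lem:decide}, and either answer no or return $G\circ D_1$.

\smallskip\noindent
\textbf{Case 2. Some node $D\subseteq D^*$ of height at least 3 has $|K(D)|\le t-\eta-s$.}
Then every $E\subseteq D$ with $|\partial E|\le s$ is loose. For such a set, $\tw(G\circ E)\le t$ implies $\tw(G)\le t$.

\emph{Subcase 2.1:} Some connected $E\subseteq D$ has $|\partial E|=1$. This is always so when $s=1$, and it is easy to test. Contracting $E$ onto its boundary vertex gives $G\circ E$, which we return.

\emph{Subcase 2.2:} There is no such set, so $s=2$. For each $x\in K(D)$, mark $t+1$ children of $D$ adjacent to $x$, or all of them if there are fewer. Let $D_0$ be an unmarked child, and let $D_{00}$ be a child of $D_0$.

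When we delete a cut vertex of $H[\ov{D_0}]$, every component meets $\partial D_0$, since Subcase 2.1 fails. So the blocks of $H[\ov{D_0}]$ form a path between the two vertices of $\partial D_0$. By tidiness $D_{00}$ contains no cut vertex, so $\ov{D_{00}}$ lies in a single block. Exactly two vertices $a,b$ of this block are cut vertices or lie in $\partial D_0$. Let $E\supseteq D_{00}$ consist of its other vertices.

By Lemma~\ref{lem:slide}, $G\circ E$ is equivalent to $G$, and we return it. We must check that the edge $ab$ and the edges from $\{a,b\}$ to $P$ are present in a minor of $H$. They arise by applying $(*)$ to $D_{00}$ and contracting two disjoint paths in the block from $\partial D_{00}$ to $\{a,b\}$. \qed
\end{proof}

\begin{theorem}\label{thm:kernel}
If $\F$ is tame, then \textsc{Treewidth}$/\F$ has a polynomial kernel.
\end{theorem}

\begin{proof}
Take $h$ and $M\ge k+2$ from Lemma~\ref{lem:reduce}, and $h'$ from Lemma~\ref{lem:tame}. Take $c$ from Lemma~\ref{lem:nest}, applied with height $h'$. While $|V(H)|\ge M^c$, these three lemmas provide a reduction. Each reduction keeps $X$ and $t$, keeps $H$ in $\F$, and removes a vertex. We end with an answer, or with an instance on fewer than $k+M^c$ vertices. \qed
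\end{proof}

\section{Tightness}\label{sec:tight}

We now show that tameness is necessary. The construction is built on two cliques, as in the NP-hardness proof of Arnborg, Corneil and Proskurowski~\cite{acp}. A locked tree attached to them selects one of many formulas.

\begin{theorem}\label{thm:lower}
If $\F$ is minor-closed and not tame, then \textsc{Treewidth}$/\F$ has no polynomial kernel unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$.
\end{theorem}

\begin{proof}
Let $\varphi_\omega$, for $\omega\in\{0,1\}^d$ with $d\geq 1$, be CNF formulas on the same $n_0$ variables, with three distinct variables in each clause. In polynomial time we build an instance with $k=O((n_0+d)^3)$ that is positive if and only if some $\varphi_\omega$ is satisfiable. By the cross-composition theorem~\cite{cross}, such a construction excludes a polynomial kernel unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$.

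\smallskip\noindent
\textbf{Construction.}
Add $d$ \emph{address variables}, and number all variables $1,\dots,n$, where $n=n_0+d$. Let $\Gamma\in\F$ be a locked tree of height $d$. Index its locks by the binary strings $\omega$ of length at most $d$. Let $u_\omega v_\omega$ be the inner rung of lock $\omega$, and let $r_1r_2$ be the outer rung of the root lock. Let $\Gamma_\omega$ consist of $u_\omega$, $v_\omega$ and all locks strictly below $\omega$.

Create a clique $U$ consisting of $r_1,r_2$ and the following new vertices:
\begin{itemize}
\item a \emph{bundle} $B_\ell$ of $n+2$ vertices for each of the $2n$ literals $\ell$;
\item vertices $q_0,\dots,q_{2n}$, where we write $Q_i=\{q_i,\dots,q_{2n}\}$;
\item vertices $y_1,\dots,y_n$, where we write $Y_i=Q_0\cup\{y_1,\dots,y_i\}$;
\item a vertex $p_C$ for each possible clause $C$ on the original variables.
\end{itemize}
Create a second clique $K$, whose vertices we call \emph{guards}. Their neighbourhoods outside $K$ are as follows.
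\begin{enumerate}
\item For each literal $\ell$, there are $n+1$ guards adjacent to $B_\ell$.
\item For each literal $\ell$ of variable $i$, one guard is adjacent to $B_\ell\cup Q_i$. One further guard is adjacent to $Q_0$.
\item For each literal $\ell$ of variable $i$, one guard is adjacent to $B_\ell\cup Y_i$.
\item For each literal $\ell$ saying ``address bit $j$ equals $e$'', two guards are adjacent to $B_\ell\cup Y_n$. For every $\omega$ of length $j$ with last bit $1-e$, the first is also adjacent to $u_\omega$ and the second to $v_\omega$.
\item For each clause $C$, eight guards are adjacent to $Y_n\cup\{p_C\}$. One of them is also adjacent to $u_\omega$ and $v_\omega$ for all leaves $\omega$ with $C\in\varphi_\omega$. The other seven correspond to the assignments of the variables of $C$ that satisfy $C$. Each is adjacent to the three bundles of its assignment, and to $u_\omega$ and $v_\omega$ for all leaves $\omega$ with $C\notin\varphi_\omega$.
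\item There are $|U|+4$ guards adjacent to $Q_0$, to $r_1$ and to every $p_C$.
\end{enumerate}
Call this graph $G$, and put $X=K\cup U$ and $t=|K|+2n$. Then $|X|=O(n^3)$, and $G-X$ is a subgraph of $\Gamma$.

A guard is \emph{released} by a connected set $R\subseteq V(G)\sm K$ if it has no neighbour in $R$. The \emph{cost} of $R$ is
\[
|N(R)|-|K|=|N(R)\sm K|-(\text{number of released guards}).
\]
Every territory must have cost at most $2n$. If $R$ meets $U$, then $U\sm R\subseteq N(R)$. To \emph{take} a vertex $w\in R$ means to pass to the component of $R\sm\{w\}$ that meets $U$. We start from $V(G)\sm K$, which is connected and has cost 0.

\smallskip\noindent
\textbf{A satisfiable formula gives a decomposition.}
Choose an assignment with address $\omega^*$ that satisfies $\varphi_{\omega^*}$. Let $\sigma_j$ be the sibling of the prefix of $\omega^*$ of length $j$.

Take the bundles of the $n$ true literals, one after another. Each finished bundle adds 1 to the cost, and the cost never exceeds $(n-1)+(n+1)=2n$. Next take $q_{2n},\dots,q_{n+1}$, which brings the cost to $2n$. Then take
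\[
q_n,\dots,q_0,\qquad y_1,\dots,y_n,\qquad u_{\sigma_1},v_{\sigma_1},\dots,u_{\sigma_d},v_{\sigma_d},\qquad\text{all }p_C .
\]
Each of these steps releases a guard, of type 2, 3, 4 and 5 respectively. For type 5, note that $\omega^*$ is the only leaf left, and each clause is either absent from $\varphi_{\omega^*}$ or satisfied. Finally take $r_1$.

Consider any set that was split off along the way or is left at the end. Its neighbourhood lies in a bag that contains all guards of type 6, but it is adjacent to none of them. So it has at most $t-|U|-3$ neighbours. Its treewidth is at most $|U|+3$, so it is loose. By (F2), $\tw(G)\le t$.

\smallskip\noindent
\textbf{A decomposition gives a satisfiable formula.}
Suppose that $\tw(G)\le t$ and that all formulas are unsatisfiable. In a strategy rooted at $K$, follow the territories that meet $U$. Each step removes at most one vertex of $U$, and eventually all of $U$ is removed. We shall show that $r_1$ and $r_2$ are never removed, a contradiction.

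While $R$ meets $Q_0$, no guard of types 3 to 6 is released. The cost is then
\begin{equation}\label{eq:cost}
|Q_0\sm R|+\sum_\ell c_\ell+\Bigl|N(R)\sm\bigl(K\cup Q_0\cup\textstyle\bigcup_\ell B_\ell\bigr)\Bigr| .
\end{equation}
Here $c_\ell=|B_\ell\sm R|$ if $R$ meets $B_\ell$. If $B_\ell$ is gone and $\ell$ belongs to variable $i$, then $c_\ell=1$ when $R$ meets $Q_i$, and $c_\ell=0$ otherwise.

For $0\le i\le n$, let $R_i$ be the last territory meeting $Q_i$. Then $|Q_i\sm R_i|=2n-i$. From $R_n$ to $R_0$ the first term of~\eqref{eq:cost} is at least $n$, so every $c_\ell\le n$. Finishing a bundle requires $c_\ell=n+1$ just before, so no bundle is finished in this period. Let $\Lambda$ be the set of literals whose bundles are gone at $R_n$. Evaluating~\eqref{eq:cost} at $R_i$ shows that
\begin{equation}\label{eq:prefix}
\text{$\Lambda$ contains at most $i$ literals of the variables $1,\dots,i$.}
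\end{equation}
At $R_0$ the first term is $2n$, so all other terms vanish. Hence the territory after $R_0$ is obtained from $V(G)\sm K$ by removing exactly $Q_0$ and the bundles of $\Lambda$.

If $\Lambda$ is an assignment, define $\omega^*$ and $\sigma_j$ from its address as before. Call a guard of type 5 \emph{consistent} if all its bundles belong to literals in $\Lambda$ and it is not adjacent to the leaf $\omega^*$. Each clause has at most one consistent guard. A clause $C^*\in\varphi_{\omega^*}$ that $\Lambda$ falsifies has none.

Call a territory \emph{regular} if it is obtained from $V(G)\sm K$ by removing the following.
\begin{itemize}
\item The bundles of $\Lambda$ and a set $Y_i$, $0\le i\le n$, such that $\Lambda$ contains exactly one literal of each of the variables $1,\dots,i$.
\item Only if $i=n$: the sets $\Gamma_{\sigma_1},\dots,\Gamma_{\sigma_j}$ for some $0\le j\le d$, and, if $j<d$, possibly one of $u_{\sigma_{j+1}},v_{\sigma_{j+1}}$.
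\item Only if $i=n$: some vertices $p_C$, each of which has a consistent guard released by the territory.
\end{itemize}
The territory after $R_0$ is regular and has cost $2n$. In any other regular territory, the additional boundary vertices are the removed $y$'s, the removed ends of the rungs $u_{\sigma_l}v_{\sigma_l}$, and the removed $p_C$. They correspond bijectively to the additional released guards, of types 3, 4 and 5. So every regular territory has cost exactly $2n$, and the next step must remove a vertex from its boundary. We show that the successor of a regular territory $R$ is regular.

Let $R^\circ=R$, unless exactly one of $u_{\sigma_{j+1}},v_{\sigma_{j+1}}$ has been removed. In that case obtain $R^\circ$ from $R$ by omitting all of $\Gamma_{\sigma_{j+1}}$ except the other of these two vertices. The set $R^\circ$ is 2-connected. Indeed, it is built from the clique $U\cap R$ by gluing along edges triangles, locks, locks minus one inner vertex, and hub locks minus both inner vertices. All of these are 2-connected.

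Taking $w$ therefore loses no vertex of $R^\circ$ other than $w$. It loses more than one vertex only if all lost vertices lie in $\Gamma_{\sigma_{j+1}}$. In particular, a boundary vertex with two neighbours in $R^\circ$ stays in the boundary.

This applies to every non-guard. Vertices of $U$ are adjacent to $r_1$ and $r_2$. A removed end of an inner rung has two neighbours in its lock outside that rung, and both lie in $R^\circ$. This is the purpose of the locks. It also applies to every guard adjacent to a remaining bundle. So the step releases some other guard, of type 3 to 6.

\smallskip\noindent
\textbf{Case 1. $i<n$.}
Guards of types 4 to 6 have two neighbours in $R^\circ$. So do guards of type 3 for variables beyond $i+1$. Hence $w=y_{i+1}$, and $\Lambda$ contains a literal of variable $i+1$. By~\eqref{eq:prefix} it contains exactly one. The successor is regular.

\smallskip\noindent
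\textbf{Case 2. $i=n$.}
Guards of type 3 are already released or are adjacent to a remaining bundle. Guards of type 6 are adjacent to $r_1$ and $p_{C^*}$. Inconsistent guards of type 5 are adjacent to a remaining bundle or to both $u_{\omega^*}$ and $v_{\omega^*}$. A guard of type 4 for an address bit beyond $j+1$ has one neighbour in $R\cap\Gamma_{\sigma_{j+1}}$ and another in $R\sm\Gamma_{\sigma_{j+1}}$. None of these can be released by the step.

Two possibilities remain. A guard of type 4 for bit $j+1$ is released, and then $w\in\{u_{\sigma_{j+1}},v_{\sigma_{j+1}}\}$. Or the consistent guard of a clause $C$ is released, and then $w=p_C$. Either way the successor is regular.

\smallskip
Thus all later territories are regular, and they all contain $r_1$ and $r_2$. This is the required contradiction. \qed
\end{proof}

\section{Resolving an open problem from kernelization}

Theorems~\ref{thm:kernel} and~\ref{thm:lower} together give the classification.

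\begin{theorem}\label{thm:dichotomy}
Assume $\mathrm{NP}\not\subseteq\mathrm{coNP/poly}$, and let $\F$ be a minor-closed class. Then \textsc{Treewidth}$/\F$ has a polynomial kernel if and only if the locked trees in $\F$ have bounded height.
\end{theorem}

The condition is easy to check for familiar classes. The first item below answers the question of Bodlaender, Jansen and Kratsch~\cite{bjk}.

\begin{corollary}
\textsc{Treewidth}$/\F$ has a polynomial kernel when $\F$ is
\begin{enumerate}
\item the class of outerplanar graphs, or of all graphs of treewidth at most 2;
\item the class of graphs of pathwidth at most $p$, for any fixed $p$.
\end{enumerate}
Unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$, it has none when $\F$ is the class of planar graphs, or of graphs of treewidth at most $\eta$ for any fixed $\eta\ge3$.
\end{corollary}

\begin{proof}
Every lock has a $K_4$ minor, which gives the first item. Contracting the inner rungs of a locked tree of height $g$ exhibits a complete binary tree of height $g$ as a minor. These trees have unbounded pathwidth, which gives the second item. Finally, all locked trees are planar and have treewidth 3. \qed
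\end{proof}

\section{Discussion and future work}

First, the degree of the polynomial in Theorem~\ref{thm:kernel} depends on $\F$, and our proof makes it very large. The reductions themselves are simple: we delete a component, collapse part of a ladder, or replace a set by a clique on its neighbourhood. It would be useful to know the true exponent for outerplanar graphs and for treewidth 2, and whether these reductions help in practice.

Second, the ladders of~\cite{snakes} can be shortened to a constant length, while our bound is polynomial in $k$. The difference is that our cells may all be different and may be attached to $X$ in different ways. What is the best bound in Lemma~\ref{lem:ladder} for a given number of rails?

Finally, Theorem~\ref{thm:lower} applies to any hereditary class that contains all locked trees of one type. Beyond minor-closed classes there are further obstacles, such as the complete graphs~\cite{bjk}. A classification for hereditary classes remains open.

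\end{document}
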